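\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{.5\linespacing}%
  {\normalfont\bfseries}}
\makeatother

\let\leq\leqslant
\let\geq\geqslant

\newcommand{\stmod}[1]{\mathsf{stmod}(#1)}
\newcommand{\thick}[1]{\mathsf{Thick}\langle #1 \rangle}
\newcommand{\thickC}[2]{\mathsf{Thick}_{#1}\langle #2 \rangle}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\gn}{\mathrm{gn}}
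\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\iso}{\cong}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}

\usepackage{hyperref}

\begin{document}

\title{Ghost numbers of group algebras and the nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $k$ a field of characteristic $p$ dividing its order.
We prove that the ghost number of $kG$ is finite if and only if the centralizer of every
element of order $p$ is $p$-nilpotent. This disproves the conjecture of Christensen and Wang
that it is always finite. More precisely, ghost lengths are unbounded exactly along the nucleus of $G$.
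When the ghost number is finite, we show that it is at most the $p$-rank times the ghost number
of a Sylow $p$-subgroup. We compute it for all groups with cyclic Sylow $p$-subgroups,
for all groups with dihedral or elementary abelian Sylow $2$-subgroups at the prime $2$,
and for the symmetric groups at all primes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se:intro}

This paper concerns the ghost number of a group algebra $kG$, for $G$ a finite group and
$k$ a field of characteristic $p$ dividing $|G|$.
The setting is the stable category $\stmod{kG}$ of finitely generated modules, together with
its thick subcategory $\thick k$ generated by the trivial module.
A \dfn{ghost} is a map that is zero on Tate cohomology in all degrees.
The \dfn{ghost number} $\gn(kG)$ is the least $n$ for which all composites of $n$ ghosts
in $\thick k$ vanish, and is $\infty$ if there is no such $n$.
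The analog of Freyd's generating hypothesis asks whether $\gn(kG)=1$.
Chebolu, Christensen and Min\'a\v{c}~\cite{CCM} proved that the ghost number of a $p$-group is finite,
and further bounds and values for $p$-groups were found in~\cite{CW1,AG1,AG2}.
For other groups, the main results are those of Christensen and Wang~\cite{CW2}.
Under the hypothesis that $\thick k$ is the stable category $\stmod{B_0}$ of the principal block,
they showed that $\gn(kG)$ is finite and is at least $\gn(kP)$, where $P$ is a Sylow $p$-subgroup.
By a theorem of Benson~\cite{Principal}, this hypothesis says that the centralizer of every element of
order $p$ is $p$-nilpotent.
They conjectured that $\gn(kG)$ is finite for every $G$~\cite[Conjecture~4.9]{CW2}.

We show that the conjecture fails for \emph{every} group not covered by their theorem.
Our main result, Theorem~\ref{th:main}, is the following dichotomy.
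If some element of order $p$ has a centralizer which is not $p$-nilpotent, then
\[ \gn(kG)=\infty . \]
Otherwise, writing $r$ for the $p$-rank of $G$ and $n_j$ for the largest value of $\gn(kC_P(E))$
over the elementary abelian subgroups $E\leq P$ of rank $j$, we have
\[ \gn(kP)\;\leq\;\gn(kG)\;\leq\;\gn(kP)+\sum_{j=2}^r (n_j-j)\;\leq\; r\,\gn(kP). \]
In particular, $\gn(kG)\geq\gn(kP)$ for all $G$, which settles the question raised
after~\cite[Proposition~4.10]{CW2}.
The upper bound in~\cite{CW2} depends on the number of steps needed to build the simple
modules from $k$, for which no general estimate was given there. Ours depends only on $P$.
We have not been able to decide whether a finite $\gn(kG)$ must equal $\gn(kP)$,
though we prove this for several families, and for modules of complexity one in general.

The method is to measure ghosts at one point of the cohomology variety at a time.
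The points at which there are arbitrarily long composites turn out to be exactly the non-zero points
of the \dfn{nucleus}, a subvariety introduced by Benson, Carlson and Robinson~\cite{BCR,Principal}
in their study of modules with no cohomology.
This is in the spirit of a conjecture of Benson and Greenlees~\cite{BG}, that the nucleus is the support of the
singularity category of the cochains on $BG$; see also~\cite{Peirce}.
We neither use nor prove that conjecture.
Arbitrarily long composites of ghosts have recently been found in a different setting,
that of finite $G$-spectra, by Ma, Shi, Xu and Zhang~\cite{MSXZ}.

\medskip

The paper is arranged as follows.
Section~\ref{se:background} fixes notation and states the results that we quote.
Section~\ref{se:local} develops the local theory for an arbitrary finite group.
Sections~\ref{se:infinite} and~\ref{se:finite} treat the two halves of the dichotomy,
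and Section~\ref{se:computations} contains computations.

\medskip

Here is a more detailed account.
In Section~\ref{ss:local}, we attach a local ghost number to each non-zero point of the variety,
and show that it is the supremum of the ghost lengths of the modules supported there.
In Section~\ref{ss:centralizer}, an identity involving transfers shows that this number is unchanged
on passing to the centralizer of a suitable elementary abelian subgroup.

In Section~\ref{ss:example}, we give explicit ghosts with arbitrarily long non-zero powers for
$C_3\times S_3$ at the prime~$3$. This counterexample can be read on its own.
In Section~\ref{ss:splitting}, we prove that a finite local ghost number forces $\thick k$ to split off locally,
and in Section~\ref{ss:nucleus} we show that no such splitting exists along the nucleus.

In Section~\ref{ss:upper}, we assemble the local bounds into a global one, by induction on complexity.
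The main theorem follows in Section~\ref{ss:main}, where we also deduce that $\thick k$ has a strong
generator only when it equals $\stmod{B_0}$.

In Section~\ref{ss:tame}, we show that the ghost number is $\lfloor |P|/2\rfloor$ whenever $P$ is cyclic,
and $|P|/4+1$ whenever $P$ is a dihedral $2$-group.
For example, $\gn(kA_4)=2$ at the prime $2$. This number was placed between $2$ and $4$ in~\cite{CW2},
and was investigated by computer in~\cite{Wang}, as was the group $C_3\times S_3$.
We also determine the ghost numbers of all symmetric groups.
In Section~\ref{ss:normal}, we improve the upper bound when $P$ is normal or abelian,
and in Section~\ref{ss:periodic} we treat modules of complexity one.

\section{Background}\label{se:background}

Section~\ref{ss:stmod} recalls what we need about ghosts, and Section~\ref{ss:varieties} does the same for varieties.
Throughout the paper, $G$ is a finite group, $k$ is any field of characteristic $p$ dividing $|G|$,
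and $P$ is a Sylow $p$-subgroup of $G$. All modules are finitely generated.

\subsection{Ghosts in the stable module category}\label{ss:stmod}

We write $\Sigma=\Omega^{-1}$ and $\sHom^*(M,N)=\bigoplus_i\sHom(M,\Sigma^iN)$, so that
$\tH^*(G,M)=\sHom^*(k,M)$.
A \emph{map} is a homogeneous element of $\sHom^*(M,N)$ of any degree, and we often omit suspensions.
Tate duality states that $\sHom(M,N)$ is dual to $\sHom(N,\Omega M)$.

The \dfn{ghost length} $\gl(M)$ of $M\in\thick k$ is the least $n$ such that all composites of $n$ ghosts in
$\thick k$ with domain $M$ vanish. Thus $\gn(kG)$ is the supremum of the ghost lengths.
Following~\cite{sgh}, an \dfn{eventual ghost} is a map that is zero on $\tH^i(G,-)$ for all large $i$.

Restriction to $P$ is faithful. Induction from any subgroup is faithful and takes ghosts to ghosts.
Since $\thickC{P}{k}=\stmod{kP}$, it follows that $\gn(kQ)\leq\gn(kP)$ for $1\neq Q\leq P$,
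and these numbers are finite by~\cite[Theorem~4.7]{CCM}.
Recall that a group is \dfn{$p$-nilpotent} if it has a normal subgroup of order prime to $p$ whose index is a
power of $p$. This property passes to subgroups.

\begin{thm}[{\cite[Theorem~1.4]{Principal}}]\label{th:benson}
We have $\thick k=\stmod{B_0}$ if and only if every element of order $p$ in $G$ has a $p$-nilpotent centralizer.\qed
\end{thm}

\begin{pro}[{\cite[Proposition~4.10]{CW2}}]\label{pr:lower}
If $\thick k=\stmod{B_0}$, then $\gn(kG)\geq\gn(kP)$.\qed
\end{pro}

\subsection{Varieties and Koszul objects}\label{ss:varieties}

A reference for the facts in this section is~\cite[Chapters~4 and~5]{Benson2}.
Let $R=R_G$ be the even-degree part of $H^*(G,k)$, a finitely generated commutative $k$-algebra,
and let $R_+$ be its ideal of elements of positive degree.
The ring $R$ acts on each $\sHom^*(M,N)$, composition is bilinear, and $\sHom^{\geq0}(M,N)$ is a
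finitely generated $R$-module. For $H\leq G$, the ring $R_H$ is finite over $R_G$.
\emph{Elements of these rings and modules are always taken to be homogeneous.}

The variety $V_G$ is the set of $k$-algebra maps from $R$ to an algebraic closure of $k$,
and $a(\alpha)$ denotes the value of $a\in R$ at $\alpha\in V_G$.
A \dfn{closed cone} is the zero set of a homogeneous ideal contained in $R_+$.
For $\alpha\neq0$, let $\fp_\alpha$ be the prime generated by the homogeneous elements that are zero at $\alpha$.
Its zero set $\ell_\alpha$ is the smallest closed cone containing $\alpha$. It has dimension one,
and the only smaller closed cone is $\{0\}$.

A map $f$ \dfn{vanishes at $\alpha\neq0$} if $af=0$ for some $a\in R$ with $a(\alpha)\neq0$.
The closed cone $\supp f$ consists of $0$ and the points at which $f$ does not vanish.
The variety of $M$ is $V_G(M)=\supp\id_M$, and its dimension is the \dfn{complexity} of $M$.
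A module of complexity $0$ is zero in $\stmod{kG}$.
If $L$ is a $kH$-module, then $V_G(L\up^G)$ is the image of $V_H(L)$.

For $\zeta\in R_+$, fix a triangle on $\zeta\colon\Sigma^{-|\zeta|}k\to k$ and tensor it with $M$.
This gives a triangle
\[ M\xrightarrow{\ \zeta\ }M\xrightarrow{\ \iota\ }M/\zeta\xrightarrow{\ \delta\ }M \]
which is natural in $M$. The \dfn{Koszul object} $M/\zeta$ lies in $\thick k$ if $M$ does,
and its variety is $V_G(M)\cap V(\zeta)$, where $V(\zeta)$ is the zero set of $\zeta$.
A map with domain $M$ extends over $\iota$ if and only if $\zeta$ annihilates it.
For $a,b\geq1$, comparing the triangles gives a map
\begin{equation}\label{eq:rho}
 \rho\colon M/\zeta^{a+b}\lra M/\zeta^a \qquad\text{with}\qquad \rho\iota=\iota\quad\text{and}\quad\delta\rho=\zeta^b\delta .
\end{equation}

Suppose that $V_G(M)\subseteq\ell_\alpha$. Then every $a\in R$ with $a(\alpha)\neq0$ acts invertibly on $M$,
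since $a$ is either a scalar or has $M/a=0$. Hence
\begin{equation}\label{eq:zero}
 \text{a map into or out of $M$ which vanishes at $\alpha$ is zero.}
\end{equation}

For an elementary abelian $p$-subgroup $E$, let $V_E^+$ be the set of points of $V_E$ that do not come
from a proper subgroup. This set is non-empty.
We use Quillen's stratification in the following form.

\begin{thm}[\cite{Quillen}, {\cite[Section~5.6]{Benson2}}]\label{th:quillen}
Every $\alpha\in V_G$ is the image of a point $\alpha_E\in V_E^+$, for some elementary abelian $p$-subgroup $E$.
The pair $(E,\alpha_E)$ is unique up to conjugation in $G$, and its stabilizer is $C_G(E)$.\qed
\end{thm}

We say that $\alpha$ \dfn{originates} in $E$. For $E\leq H\leq G$, we write $\alpha_H$ for the image of $\alpha_E$ in $V_H$.
A non-zero point lies in the \dfn{nucleus}~\cite{BCR,Principal} if it originates in a subgroup $E$ for which
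$C_G(E)$ is not $p$-nilpotent. We call the nucleus \dfn{trivial} if it has no non-zero points.
This happens exactly when the conditions of Theorem~\ref{th:benson} hold.

\section{Local ghost numbers}\label{se:local}

In this section, $\alpha$ is a non-zero point of $V_G$.
We define the ghost number at $\alpha$ in Section~\ref{ss:local}, and reduce its calculation to a centralizer
in Section~\ref{ss:centralizer}.

\subsection{Ghosts at a point}\label{ss:local}

\begin{de}
A map $f\colon M\to N$ is an \dfn{$\alpha$-ghost} if $fx$ vanishes at $\alpha$ for every $x\in\tH^*(G,M)$.
The \dfn{local ghost number} $\gamma_G(\alpha)$ is the least $n$ such that all composites of $n$ $\alpha$-ghosts
in $\thick k$ vanish at $\alpha$, or $\infty$ if there is no such $n$.
We write $\sfT_G(\alpha)$ for the thick subcategory of those $M\in\thick k$ with $V_G(M)\subseteq\ell_\alpha$.
\end{de}

The $\alpha$-ghosts form an ideal. It is enough to test the condition on classes $x$ of large degree,
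because $x$ may be multiplied by a power of an element of $R_+$ which is non-zero at $\alpha$.
Since $\tH^{\geq0}(G,M)$ is finitely generated, $f$ is an eventual ghost if and only if it is an $\alpha$-ghost
for every $\alpha\neq0$.

\begin{lem}\label{le:rho}
Let $M$ be a module and let $\zeta\in R_+$. For all sufficiently large $b$, the following holds for every $a\geq1$
and every map $h\colon M/\zeta^a\to N$.
If $h\iota$ is an $\alpha$-ghost, then so is $h\rho\colon M/\zeta^{a+b}\to N$.
If $h\iota$ is an eventual ghost, then so is $h\rho$.
\end{lem}

\begin{proof}
Take $b$ so large that $\zeta^b$ kills all the $\zeta$-power torsion in the noetherian module $\tH^{\geq0}(G,M)$.
If $y\in\tH^*(G,M/\zeta^{a+b})$ has large degree, then $\delta y$ is such a torsion element,
so $\delta\rho y=\zeta^b\delta y=0$ by~\eqref{eq:rho}.
Thus $\rho y=\iota x$ for some $x\in\tH^*(G,M)$, and $h\rho y=h\iota x$.
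\end{proof}

The next result converts local ghosts into actual ghosts.
Koszul objects are used in a similar way to study generation time in~\cite{BIKO,Letz}.

\begin{pro}\label{pr:local}
If $n<\gamma_G(\alpha)$, then there is a non-zero composite of $n$ ghosts between objects of $\sfT_G(\alpha)$.
Moreover,
\[ \gamma_G(\alpha)=\sup\{\gl(M)\mid M\in\sfT_G(\alpha)\}\leq\gn(kG). \]
\end{pro}

\begin{proof}
Choose $\alpha$-ghosts $f_j\colon M_{j-1}\to M_j$ in $\thick k$, for $1\leq j\leq n$, whose composite $f$ does not
vanish at $\alpha$. Let $\zeta\in\fp_\alpha$.
After inverting the homogeneous elements outside $\fp_\alpha$, the module $\sHom^*(M_0,M_n)$ becomes finitely generated
over a noetherian graded local ring, and $f$ remains non-zero.
By Krull's intersection theorem, there is an $a\geq1$ such that $f$ is not divisible by $\zeta^a$ in this localization.
Equivalently, $\iota f\colon M_0\to M_n/\zeta^a$ does not vanish at $\alpha$.

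Choose $b$ as in Lemma~\ref{le:rho} for all of the $M_j$, and put $a_j=a+(n-j)b$. By that lemma, each composite
\[ f_j'\colon\ M_{j-1}/\zeta^{a_{j-1}}\xrightarrow{\ \rho\ }M_{j-1}/\zeta^{a_j}
   \xrightarrow{\ f_j/\zeta^{a_j}\ }M_j/\zeta^{a_j} \]
is an $\alpha$-ghost. We have $f_n'\cdots f_1'\iota=\iota f$, so $f_n'\cdots f_1'$ does not vanish at $\alpha$.
Repeat this step for each member of a finite set of generators of $\fp_\alpha$.
The resulting objects lie in $\sfT_G(\alpha)$, and the $\alpha$-ghosts between them are ghosts by~\eqref{eq:zero}.

This proves the first statement, and shows that $\gamma_G(\alpha)$ is at most the supremum.
Conversely, if $\gamma_G(\alpha)$ is finite, then a composite of that many ghosts in $\thick k$ out of
$M\in\sfT_G(\alpha)$ vanishes at $\alpha$, and so is zero by~\eqref{eq:zero}.
\end{proof}

\subsection{Passing to a centralizer}\label{ss:centralizer}

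Suppose that $\alpha$ originates in $E$, and let $C=C_G(E)$.
The idea of studying the modules supported on a line by means of a subgroup of $N_G(E)$ comes from~\cite{Principal}.
We need a version which keeps track of ghosts, and we derive it from one identity.
We write $\res$ and $\tr$ for restriction and transfer between $G$ and $C$.

\begin{lem}\label{le:identity}
There are finitely many elements $a_i,b_i\in R_C$ such that $u=\sum_i b_ia_i$ is homogeneous, $u(\alpha_C)\neq0$, and
\begin{equation}\label{eq:identity}
 u\,y=\sum_i b_i\,\res\tr(a_iy)
\end{equation}
for every $kG$-module $M$ and every $y\in\tH^*(C,M)$.
\end{lem}

\begin{proof}
For $g\in G$, put $C_g=C\cap gCg^{-1}$. Let $i_g\colon C_g\to C$ be the inclusion and let $c_g\colon C_g\to C$
be given by $x\mapsto g^{-1}xg$. Consider the finite homomorphism of graded rings
\[ \varphi_g\colon R_C\otimes_kR_C\lra R_{C_g},\qquad b\otimes a\longmapsto i_g^*(b)\,c_g^*(a). \]
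Suppose that all elements of $\ker\varphi_g$ are zero at the point $(\alpha_C,\alpha_C)$.
By lying over, some $\omega\in V_{C_g}$ is sent to $\alpha_C$ by both $i_g$ and $c_g$.
Let $\omega$ originate in $F\leq C_g$.
By Theorem~\ref{th:quillen} for $C$, both $(F,\omega_F)$ and its conjugate under $c_g$ are $C$-conjugate to
$(E,\alpha_E)$. As $C$ centralizes $E$, both are equal to $(E,\alpha_E)$.
So $g$ stabilizes this pair, and $g\in C$.

Therefore, for each $g\notin C$, there is a homogeneous element of $\ker\varphi_g$ which is non-zero at
$(\alpha_C,\alpha_C)$. Let $\theta=\sum_i b_i\otimes a_i$ be the product of these elements.
Then $u(\alpha_C)=\theta(\alpha_C,\alpha_C)\neq0$. The double coset formula and Frobenius reciprocity give
\[ \sum_i b_i\,\res\tr(a_iy)=\sum_{g\in C\backslash G/C}\tr_{C_g}^C\bigl(\varphi_g(\theta)\,c_g^*(y)\bigr). \]
The trivial double coset contributes $uy$, and all other terms are zero.
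\end{proof}

\begin{pro}\label{pr:centralizer}
Let $f$ be a map in $\stmod{kG}$. Then:
\begin{enumerate}[(i)]
\item $f$ vanishes at $\alpha$ if and only if $f\down_C$ vanishes at $\alpha_C$.
\item $f$ is an $\alpha$-ghost if and only if $f\down_C$ is an $\alpha_C$-ghost.
\item Induction sends $\sfT_C(\alpha_C)$ into $\sfT_G(\alpha)$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) One direction is clear. For the other, suppose that $v\cdot f\down_C=0$, where $v\in R_C$ and $v(\alpha_C)\neq0$.
Then $\tr(a_iv)f=\tr(a_iv\cdot f\down_C)=0$ for all $i$.
By~\eqref{eq:identity} with $M=k$ and $y=v$, at least one $\tr(a_iv)$ is non-zero at $\alpha$.

(ii) Let $f\colon M\to N$ be an $\alpha$-ghost and let $y\in\tH^*(C,M)$. By~\eqref{eq:identity},
\[ u\cdot(f\down_C)\,y=\sum_i b_i\,\res\bigl(f\tr(a_iy)\bigr), \]
and each term on the right vanishes at $\alpha_C$. So $f\down_C$ is an $\alpha_C$-ghost.
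The converse follows by applying (i) to $fx$, for $x\in\tH^*(G,M)$.

(iii) The functor $\tH^*(C,-)$ on $\stmod{kG}$ is represented by $k\up_C^G$, and multiplication by $u$ is represented
by $(u\cdot\id_k)\up^G$. Equation~\eqref{eq:identity} factors this natural transformation through a finite sum of shifts of
$\tH^*(G,-)$. By Yoneda's lemma, $(u\cdot\id_k)\up^G$ factors through a finite sum of suspensions of $k$.

Consider the $kC$-modules $L$ such that $(u^m\cdot\id_L)\up^G$ is zero in the Verdier quotient
$\stmod{kG}/\thickC Gk$ for some $m$. We have just seen that $k$ is one of them.
They are closed under suspensions and retracts. They are also closed under cones: if the exponents $m'$ and $m''$ work
for two terms of a triangle, then $m'+m''$ works for the third.
So they include every $L\in\thickC Ck$.
If $L\in\sfT_C(\alpha_C)$, then $u$ acts invertibly on $L$, so $L\up^G$ is zero in the quotient.
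Thus $L\up^G\in\thickC Gk$, and its variety is contained in $\ell_\alpha$.
\end{proof}

\begin{thm}\label{th:centralizer}
Let $\alpha\neq0$ originate in $E$, and let $C=C_G(E)$. Then $\gamma_G(\alpha)=\gamma_C(\alpha_C)$.
If $C$ is $p$-nilpotent with Sylow $p$-subgroup $Q$, then
\[ \gamma_G(\alpha)=\gamma_Q(\alpha_Q)\leq\gn(kQ). \]
\end{thm}

\begin{proof}
Restriction sends $\thickC Gk$ into $\thickC Ck$, so parts (i) and (ii) of Proposition~\ref{pr:centralizer} give
$\gamma_G(\alpha)\leq\gamma_C(\alpha_C)$.
A non-zero composite of $n$ ghosts in $\sfT_C(\alpha_C)$ induces up to a non-zero composite of $n$ ghosts,
which lies in $\sfT_G(\alpha)$ by part (iii). So Proposition~\ref{pr:local} gives the opposite inequality.

Suppose that $C$ is $p$-nilpotent. Note that $Q$ contains the central subgroup $E$.
Restriction $\tH^*(C,k)\to\tH^*(Q,k)$ is an isomorphism, so the restriction functor $\thickC Ck\to\stmod{kQ}$ is fully faithful.
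It is essentially surjective, since we can inflate along the projection $C\to Q$.
This equivalence preserves $k$ and the action of $R_C\iso R_Q$, so $\gamma_C(\alpha_C)=\gamma_Q(\alpha_Q)$.
The last inequality is part of Proposition~\ref{pr:local}.
\end{proof}

\section{Groups with non-trivial nucleus}\label{se:infinite}

We prove here that the local ghost number is infinite at every non-zero point of the nucleus.
Section~\ref{ss:example} gives an explicit example, and Sections~\ref{ss:splitting} and~\ref{ss:nucleus} give the general argument.

\subsection{The group $C_3\times S_3$ at the prime $3$}\label{ss:example}

\begin{pro}\label{pr:example}
Let $G=C_3\times S_3$, and let $k$ be a field of characteristic $3$.
For every $m\geq1$, there are an object $B\in\thick k$ and a ghost $s\colon B\to\Omega^2B$ whose $m$-th power is non-zero.
\end{pro}

\begin{proof}
Let $P_0$ and $P_1$ be the projective covers over $kS_3$ of $k$ and of the sign module $\epsilon$.
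They are uniserial, with composition factors $k,\epsilon,k$ and $\epsilon,k,\epsilon$.
Choose non-zero maps $a\colon P_0\to P_1$ and $b\colon P_1\to P_0$. Then $ab\neq0$, $aba=0$ and $bab=0$.
Put $n=2m+1$, and let $B$ be the complex
\[ P_0\xrightarrow{\ a\ }P_1\xrightarrow{\ ab\ }P_1\xrightarrow{\ ab\ }\cdots\xrightarrow{\ ab\ }P_1\xrightarrow{\ b\ }P_0 \]
in degrees $0,\dots,n+1$. We let $C_3$ act trivially, and regard $B$ as an object of $\stmod{kG}$ by identifying this
category with the bounded derived category modulo perfect complexes~\cite{Rickard}.
The space $\Hom(P_1,P_0)$ has basis $b$, and $\Hom(P_1,P_1)$ has basis $1,ab$, so the complex $\Hom(P_1,B)$ is exact.
Hence the cohomology of $B$ has only trivial composition factors, and $B\in\thick k$.

Define $s_i\colon B^i\to B^{i-2}$ by
\[ s_2=b,\qquad s_i=\id\ \text{ for }3\leq i\leq n,\qquad s_{n+1}=a, \]
and $s_i=0$ otherwise. The relations $aba=0=bab$ show that $s$ is a chain map.
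Its $m$-th power has the identity $B^n\to B^1$ as a component.
The differentials of $B$ have image in the radical, so $s^m$ is not null-homotopic.

Let $D$ be a bounded complex of projective $kS_3$-modules. The K\"unneth theorem gives
$H^*(G,D)\iso H^*(C_3,k)\otimes H^*(D^{S_3})$.
The cone of a generator $z\in H^2(C_3,k)$ is perfect over $kC_3$, so its tensor product with $D$ is perfect over $kG$.
Thus $z$ acts invertibly on $\tH^*(G,D)$. Since Tate and ordinary cohomology agree in large degrees,
inverting $z$ gives a natural isomorphism
\[ \tH^*(G,D)\iso\tH^*(C_3,k)\otimes H^*(D^{S_3}). \]
Take $D=B$. Since $P_1^{S_3}=0$, the map $s$ is zero on $B^{S_3}$, so it is a ghost.
Now take $D=\Hom_k(B,B)$. The stable class of $s^m$ corresponds to $1\otimes[s^m]$, where $[s^m]$ is its chain homotopy class,
so it is non-zero.
\end{proof}

\subsection{A splitting theorem}\label{ss:splitting}

The next proof adapts the representability argument for strongly generated categories~\cite{BvdB,Rouquier}.
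Its last step is the triangulated form of Wakamatsu's lemma (see~\cite{Jorgensen}).

\begin{thm}\label{th:splitting}
Let $\alpha\neq0$, and suppose that $\gamma_G(\alpha)$ is finite.
Then every $kG$-module $X$ with $V_G(X)\subseteq\ell_\alpha$ is stably isomorphic to $A\oplus B$,
where $A\in\thick k$ and $\tH^*(G,B)=0$.
\end{thm}

\begin{proof}
Write $n=\gamma_G(\alpha)$ and $\sfT=\sfT_G(\alpha)$.

\smallskip\noindent\textbf{Step 1: Towers.}
For any module $M$, construct $M=M_0\to M_1\to\cdots$ by letting $M_{j+1}$ be the cone of a map from a finite sum of
suspensions of $k$ to $M_j$ which picks out generators of the $R$-module $\tH^{\geq0}(G,M_j)$.
The maps in this tower are eventual ghosts. Let $F_j(M)$ be the fibre of $M\to M_j$.
Then $F_1(M)$ is a finite sum of suspensions of $k$, and there are triangles
$F_1(M)\to F_j(M)\to F_{j-1}(M_1)\to\Sigma F_1(M)$. In particular, $F_j(M)\in\thick k$.

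Any composite $g_j\cdots g_1$ of $j$ $\alpha$-ghosts out of $F_j(M)$ vanishes at $\alpha$, whether or not the other objects
lie in $\thick k$. Indeed, some $ag_1$ with $a(\alpha)\neq0$ is zero on $F_1(M)$. This settles the case $j=1$.
For $j>1$, the map $ag_1$ factors through $F_{j-1}(M_1)$, and the claim follows by induction.

\smallskip\noindent\textbf{Step 2: An approximation of $X$.}
Let $T\in\sfT$. The tower of $T$ lies in $\thick k$, so $T\to T_n$ vanishes at $\alpha$, and is zero by~\eqref{eq:zero}.
Thus $T$ is a retract of $F_n(T)$. By Step~1 and~\eqref{eq:zero}, every composite $T\to X\to X_n$ is zero.
So every map $T\to X$ factors through $F_n(X)\to X$.

Choose $\zeta_1,\dots,\zeta_s\in R_+$ which annihilate $\id_X$ and have common zero set $\ell_\alpha$.
The map $F_n(X)\to X$ extends over $F_n(X)/\zeta_1/\cdots/\zeta_s$, which is in $\sfT$.
We have therefore found a map $f\colon A\to X$ with $A\in\sfT$, through which every map from an object of $\sfT$ to $X$ factors.
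Among all such maps, choose one with $\dim_k\sHom(A,A)$ minimal.
Then every $h\colon A\to A$ with $fh=f$ is invertible, since otherwise Fitting's lemma would factor $f$ through a proper
summand of $A$.

\smallskip\noindent\textbf{Step 3: The splitting.}
Form a triangle $A\xrightarrow{f}X\xrightarrow{g}B\xrightarrow{w}\Sigma A$.
We claim that every $t\colon T\to B$ with $T\in\sfT$ is zero.
Form a triangle $A\xrightarrow{i}A'\to T\xrightarrow{wt}\Sigma A$.
Comparing the two triangles gives $f'\colon A'\to X$ with $f'i=f$.
As $A'\in\sfT$, we can write $f'=fh$. Then $fhi=f$, so $hi$ is invertible and $i$ is split monic.
Hence $wt=0$, and $t$ lifts to $X$. The lift factors through $f$, so $t=0$.

By Tate duality, $\sHom(B,\Sigma A)$ is dual to $\sHom(\Sigma^2A,B)=0$. So $w=0$ and $X\iso A\oplus B$.
Finally, the $\zeta_i$ annihilate $\id_B$, so every class in $\tH^*(G,B)$ extends over
$k/\zeta_1/\cdots/\zeta_s\in\sfT$, and is therefore zero.
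\end{proof}

\subsection{Ghost lengths along the nucleus}\label{ss:nucleus}

The module $U$ in the following proof is a module without cohomology of the kind studied in~\cite{BCR}.

\begin{thm}\label{th:nucleus}
Let $\alpha$ be a non-zero point of $V_G$. Then $\gamma_G(\alpha)=\infty$ if and only if $\alpha$ is in the nucleus.
In that case, $\sfT_G(\alpha)$ contains modules of arbitrarily large ghost length.
\end{thm}

\begin{proof}
Let $\alpha$ originate in $E$. By Theorem~\ref{th:centralizer} and Proposition~\ref{pr:local}, it suffices to show that
$\gamma_G(\alpha)=\infty$ when $E$ is central in $G$ and $G$ is not $p$-nilpotent.

Let $e\in kG$ be a primitive idempotent such that $kGe$ is the projective cover of $k$, and let $e'=1-e$.
Then $e'$ annihilates $k$, and $e$ annihilates all other simple modules.
We claim that $e'kGe\neq0$. If not, all composition factors of $kGe$ are trivial, so the elements of order prime to $p$ act
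trivially on $kGe$. They generate a normal subgroup of $p$-power index. This subgroup acts trivially on a non-zero
projective module, so its order is prime to $p$. This contradicts the assumption on $G$.

Choose a $kE$-module $L$ with $V_E(L)=\ell_{\alpha_E}$, for example an iterated Koszul object on $k$.
Since $E$ is central, we have $L\up^G=X\oplus U$, where
\[ X=kGe\otimes_{kE}L\qquad\text{and}\qquad U=kGe'\otimes_{kE}L . \]
In particular, $V_G(X)\subseteq\ell_\alpha$. For any $kG$-module $Y$, adjunction gives
\[ \Hom_G(X,Y)\iso\Hom_E(L,eY)\qquad\text{and}\qquad\sHom^*_G(U,Y)\iso\sHom^*_E(L,e'Y), \]
the second because both of the adjoint functors are exact and preserve projectives.

It follows that $\sHom^*(U,k)=0$, and so $\sHom^*(U,A)=0$ for all $A\in\thick k$.
On the other hand, $e'kGe$ is a non-zero summand of $kG$ as a $kE$-module, hence is free.
So $e'X$ is a non-empty direct sum of copies of $L$, and $\sHom^*(U,X)\neq0$. Thus $X\notin\thick k$.

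If $\gamma_G(\alpha)$ were finite, then by Theorem~\ref{th:splitting} the module $X$ would have an indecomposable
non-projective summand $B$ with $\tH^*(G,B)=0$.
By the first adjunction, the only simple quotient of $X$ is $k$, so there is a surjection $B\to k$.
This map is stably non-zero, as otherwise $B$ would surject onto $kGe$.
By Tate duality, $\tH^{-1}(G,B)\neq0$, a contradiction.
\end{proof}

\section{Groups with trivial nucleus}\label{se:finite}

In Section~\ref{ss:upper} we bound the ghost length of any module whose variety avoids the nucleus.
In Section~\ref{ss:main} we combine this with Theorem~\ref{th:nucleus}.

\subsection{An upper bound}\label{ss:upper}

We first show that a composite with large support can be traded for a longer composite with smaller support.
The use of the boundary map $\delta$ as a ghost follows~\cite{BIKO}.
A composite of no maps is understood to be an identity map.

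\begin{lem}\label{le:dimension}
Let $f$ be a composite of $n\geq0$ eventual ghosts in $\thick k$ with $\dim\supp f\geq d\geq1$,
and let $W$ be a closed cone of dimension less than $d$.
Then there is a point $\alpha\in\supp f\smallsetminus W$ with $\gamma_G(\alpha)\geq n+d$.
\end{lem}

\begin{proof}
We use induction on $d$. If $d=1$, then $W=\{0\}$, and any non-zero point of $\supp f$ will do.

Let $d\geq2$, and write $f$ as a composite $M_0\to\cdots\to M_n$ of maps of degree zero.
Put $H=\sHom^{\geq0}(M_0,M_n)$, and let $I$ be the ideal of $W$.
By prime avoidance, there is a $\zeta\in R_+$ lying in no associated prime, other than $R_+$, of any of the finitely generated modules
\[ \tH^{\geq0}(G,M_j)\ \ (0\leq j\leq n),\qquad H/Rf,\qquad R/I . \]
Multiplication by $\zeta$ is injective on each of them in large degrees.
So in large degrees, $\delta$ is zero on $\tH^*(G,M_j/\zeta)$ and $\iota$ maps onto it. It follows that
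\[ f'\colon\ M_0/\zeta\lra\cdots\lra M_n/\zeta\xrightarrow{\ \delta\ }M_n \]
is a composite of $n+1$ eventual ghosts. By naturality, $f'=f\delta$.

We claim that $\supp f'=\supp f\cap V(\zeta)$. The left side is clearly contained in the right.
Suppose that $f'$ vanishes at a non-zero point $\alpha\in V(\zeta)$.
Then $af\delta=0$ for some $a$ of large degree with $a(\alpha)\neq0$, so $af=\zeta h$ with $h\in H$.
Since $\zeta$ is injective on $H/Rf$ in large degrees, $h=a'f$ for some $a'\in R$.
Then $a-\zeta a'$ annihilates $f$ and is non-zero at $\alpha$, so $f$ vanishes at $\alpha$. This proves the claim.

Thus $\dim\supp f'\geq d-1$, while $W\cap V(\zeta)$ has dimension less than $d-1$.
By induction, there is a point $\alpha\in\supp f'$ outside $W\cap V(\zeta)$ with $\gamma_G(\alpha)\geq(n+1)+(d-1)$.
Since $\alpha\in V(\zeta)$, it is not in $W$.
\end{proof}

Let $r$ be the $p$-rank of $G$, which equals $\dim V_G$. For $1\leq j\leq r$, put
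\[ n_j=\max\{\gn(kC_P(E))\mid E\leq P\text{ is elementary abelian of rank }j\}. \]
Then $\gn(kP)=n_1\geq n_2\geq\cdots\geq n_r$, where the equality holds because $P$ has a central subgroup of order $p$.
Applying Lemma~\ref{le:dimension} to $\id_k$ and using Proposition~\ref{pr:local}, we see that
\begin{equation}\label{eq:rank}
 \gn(kG)\geq r
\end{equation}
for every $G$. In particular, $n_j\geq j$.

\begin{thm}\label{th:upper}
Let $M\in\thick k$ have complexity $c$, and suppose that $V_G(M)$ contains no non-zero point of the nucleus.
Then every composite of
\[ N_c=1+\sum_{j=1}^c(n_j-j) \]
eventual ghosts in $\thick k$ with domain $M$ is zero. In particular, $\gl(M)\leq N_c$.
\end{thm}

\begin{proof}
We use induction on $c$. If $c=0$, then $M=0$. Let $c\geq1$ and put $m=n_c-c+1$, so that $m\geq1$ and $N_c=m+N_{c-1}-1$.
Write the given composite as $g'g$, where $g\colon M\to M'$ is the composite of the first $m$ maps.

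We claim that $\dim\supp g<c$. Suppose not, and apply Lemma~\ref{le:dimension} with $d=c$, taking $W$ to be the union of the
images of the $V_E$ with $E$ of rank less than $c$.
We obtain a point $\alpha\in V_G(M)$ which originates in a subgroup $E$ of rank at least $c$, and has
$\gamma_G(\alpha)\geq m+c=n_c+1$.
After conjugating $E$, we may assume that $P$ contains a Sylow $p$-subgroup of $C_G(E)$, which is then $C_P(E)$.
As $\alpha$ is not in the nucleus, Theorem~\ref{th:centralizer} gives $\gamma_G(\alpha)\leq\gn(kC_P(E))\leq n_c$, a contradiction.

By the claim and prime avoidance, there is a $\zeta\in R_+$ such that $\zeta g=0$ and $V_G(M)\cap V(\zeta)$ has dimension $c-1$.
Write $g=h\iota$ with $h\colon M/\zeta\to M'$.
By Lemma~\ref{le:rho}, the map $h\rho\colon M/\zeta^{1+b}\to M'$ is an eventual ghost for large $b$.
So $g'h\rho$ is a composite of $N_{c-1}$ eventual ghosts out of a module of complexity $c-1$ whose variety lies in $V_G(M)$.
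It is zero by induction, and hence so is $g'g=g'h\rho\iota$.
\end{proof}

\subsection{The main theorem}\label{ss:main}

\begin{thm}\label{th:main}
Let $G$ be a finite group, and let $k$ be a field of characteristic $p$ dividing $|G|$.
Let $P$ be a Sylow $p$-subgroup, and let $r$ be its rank.
\begin{enumerate}[(i)]
\item If the centralizer of some element of order $p$ is not $p$-nilpotent, then $\gn(kG)=\infty$.
\item If the centralizer of every element of order $p$ is $p$-nilpotent, then
\[ \gn(kP)\leq\gn(kG)\leq\gn(kP)+\sum_{j=2}^r(n_j-j)\leq r\,\gn(kP). \]
\item For a closed cone $V\subseteq V_G$, the modules $M\in\thick k$ with $V_G(M)\subseteq V$ have bounded ghost length
if and only if $V$ contains no non-zero point of the nucleus.
\end{enumerate}
\end{thm}

\begin{proof}
Part (iii) follows from Theorems~\ref{th:nucleus} and~\ref{th:upper}, and part (i) follows from (iii) with $V=V_G$.
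In (ii), the lower bound is Proposition~\ref{pr:lower} together with Theorem~\ref{th:benson}.
The upper bounds follow from Theorem~\ref{th:upper}, since $N_c\leq N_r$ and $n_j\leq n_1=\gn(kP)$.
\end{proof}

Recall that an object is a \dfn{strong generator} of a triangulated category if every object can be built from it using finite sums,
suspensions, retracts and a bounded number of cones.

\begin{cor}
For every $G$, we have $\gn(kG)\geq\gn(kP)$. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item the ghost number of $kG$ is finite;
\item $\thick k=\stmod{B_0}$;
\item $\thick k$ has a strong generator.
\end{enumerate}
\end{cor}

\begin{proof}
The inequality and the equivalence of (i) and (ii) follow from Theorems~\ref{th:main} and~\ref{th:benson}.
The radical series shows that the sum of the simple $B_0$-modules is a strong generator of $\stmod{B_0}$, so (ii) implies (iii).
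If (iii) holds, then $k$ is itself a strong generator, and an object built from sums of suspensions of $k$ in $n$ layers has
ghost length at most $n$. So (iii) implies (i).
\end{proof}

\begin{rmk}
No group of order less than $18$ has infinite ghost number, so Proposition~\ref{pr:example} is a smallest counterexample.
Indeed, if $x$ has order $p$ and $C_G(x)$ is not $p$-nilpotent, then neither is $C_G(x)/\langle x\rangle$.
This quotient then has order at least $12$ if $p=2$, and at least $2p$ if $p$ is odd.
\end{rmk}

\section{Computations}\label{se:computations}

Sections~\ref{ss:tame} and~\ref{ss:normal} give families of groups for which a finite ghost number equals that of the
Sylow $p$-subgroup. Section~\ref{ss:periodic} explains what remains open.

\subsection{Cyclic, dihedral, quaternion and semidihedral Sylow subgroups}\label{ss:tame}

We quote two values. A cyclic $p$-group $P$ has ghost number $\lfloor|P|/2\rfloor$~\cite{CCM}.
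A dihedral $2$-group $P$ has ghost number $|P|/4+1$~\cite{CW1}; here we count the Klein four group as dihedral.
Part (i) below was proved in~\cite{CW2} when $P$ is normal or a trivial intersection subgroup, and part (ii) when $G$ itself is dihedral.

\begin{thm}\label{th:tame}
Let $G$ be a finite group with Sylow $p$-subgroup $P\neq1$, and let $k$ be a field of characteristic $p$.
\begin{enumerate}[(i)]
\item If $P$ is cyclic, then $\gn(kG)=\lfloor|P|/2\rfloor$.
\item If $p=2$ and $P$ is dihedral, then $\gn(kG)=|P|/4+1$.
\item If $p=2$ and $P$ is generalized quaternion, then $\gn(kG)=\gn(kP)$ when $G$ is $2$-nilpotent, and $\gn(kG)=\infty$ otherwise.
\item If $p=2$ and $P$ is semidihedral, then $\gn(kG)$ is $\gn(kP)$ or $\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
In (i) and (iii) we have $r=1$. In (ii) and (iv) we have $r=2$, and every Klein four subgroup is its own centralizer in $P$, so $n_2=2$.
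In all cases, Theorem~\ref{th:main} shows that $\gn(kG)$ is $\gn(kP)$ or $\infty$.

By Frobenius' theorem, a group that is not $p$-nilpotent has a $p$-subgroup $D$ on which some element of order prime to $p$
induces a non-trivial automorphism.
If the group is $C_G(x)$ with $x$ of order $p$, we may enlarge $D$ to contain $x$, and the automorphism fixes $x$.
In cases (i) and (ii), $D$ is cyclic or dihedral, and has no non-trivial automorphism of order prime to $p$ that fixes an element
of order $p$. So the nucleus is trivial.
In case (iii), if $G$ is not $2$-nilpotent, apply Frobenius' theorem to $G$.
The automorphism fixes the unique involution of $D$, whose centralizer is therefore not $2$-nilpotent.
If $G$ is $2$-nilpotent, then so are all its subgroups.
\end{proof}

For example, at the prime $2$ the groups $A_4$ and $A_5$ have ghost number $2$, and $A_6$, $A_7$ and $PSL(2,7)$ have ghost number $3$,
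while $SL(2,q)$ has infinite ghost number for all odd $q$.

\begin{cor}
Let $k$ be a field of characteristic $p$, and let $n\geq p$.
If $p$ is odd, then $\gn(kS_n)=(p-1)/2$ for $n<2p$, and $\gn(kS_n)=\infty$ for $n\geq2p$.
If $p=2$, then $\gn(kS_n)$ is $1$ for $n=2,3$, is $3$ for $n=4,5$, and is $\infty$ for $n\geq6$.
\end{cor}

\begin{proof}
In the finite cases, the Sylow $p$-subgroup is cyclic of order $p$ or dihedral of order $8$.
In the others, the centralizer of a $p$-cycle contains $S_p$ if $p$ is odd, and $S_4$ if $p=2$, so it is not $p$-nilpotent.
\end{proof}

\subsection{Normal or abelian Sylow subgroups}\label{ss:normal}

Let $t(P)$ be the radical length of $kP$. The bound $\gn(kP)<t(P)$ of~\cite{CCM} extends as follows.
The last step of the proof is their argument.

\begin{thm}\label{th:normal}
Suppose that the nucleus of $G$ is trivial, and that $P$ is normal or abelian. Then
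\[ \gn(kP)\leq\gn(kG)\leq t(P)-1 . \]
In particular, if $p=2$ and $P$ is elementary abelian of rank $r$, then $\gn(kG)=r$.
\end{thm}

\begin{proof}
Let $f$ be a ghost in $\thickC Gk$. We first show that $f\down_P$ is an eventual ghost.
Let a non-zero point $\alpha_P\in V_P$ originate in $E\leq P$, and let $\alpha$ be its image in $V_G$.
The hypothesis on $P$ implies that $Q=C_P(E)$ is a Sylow $p$-subgroup of the $p$-nilpotent group $C=C_G(E)$.
By Proposition~\ref{pr:centralizer}(ii), $f\down_C$ is an $\alpha_C$-ghost.
By the equivalence in the proof of Theorem~\ref{th:centralizer}, $f\down_Q$ is an $\alpha_Q$-ghost.
By Proposition~\ref{pr:centralizer}(ii) for the group $P$, the map $f\down_P$ is an $\alpha_P$-ghost, as required.

Since restriction to $P$ is faithful, it remains to show that a composite of $t(P)-1$ eventual ghosts in $\stmod{kP}$ is zero.
After applying a large power of $\Sigma$, each of the maps is zero on $\tH^0(P,-)$.
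Represent them by homomorphisms between modules with no projective summands. For such a module $M$, we have $\tH^0(P,M)=\soc M$.
So each homomorphism kills the socle, and sends $\soc^{j+1}$ into $\soc^j$ for every $j$.
These modules have socle length at most $t(P)-1$, so the composite is zero.

If $P$ is an elementary abelian $2$-group of rank $r$, then $t(P)=r+1$, and~\eqref{eq:rank} gives the equality.
\end{proof}

For instance, $SL(2,2^r)$ has ghost number $r$ in characteristic $2$, since the centralizers of its involutions are $2$-groups.
Christensen and Wang~\cite{CW1} proved that $t(P)\leq3\,\gn(kP)$ for every non-trivial $p$-group.
So under the hypotheses of Theorem~\ref{th:normal} we have $\gn(kG)<3\,\gn(kP)$, whatever the rank.

\subsection{Modules of complexity one}\label{ss:periodic}

Write $\gn_1(kG)$ for the supremum of the ghost lengths of the modules of complexity one in $\thick k$.
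For this invariant the dichotomy is exact.

\begin{pro}\label{pr:periodic}
If the nucleus of $G$ is trivial, then $\gn_1(kG)=\gn_1(kP)$. Otherwise, $\gn_1(kG)=\infty$.
\end{pro}

\begin{proof}
The second statement follows from Theorem~\ref{th:nucleus}.
If $M$ has complexity one, then some $\zeta\in R_+$ acts invertibly on $M$, so a map out of $M$ with support $\{0\}$ is zero.
Together with Proposition~\ref{pr:local}, this shows that $\gn_1(kG)=\sup_{\alpha\neq0}\gamma_G(\alpha)$, and likewise for $P$.

Assume that the nucleus is trivial. Let $1\neq E\leq P$ be elementary abelian, and let $\alpha_E\in V_E^+$.
Choose a Sylow $p$-subgroup $Q$ of $C_G(E)$ containing $Q'=C_P(E)$. Then
\[ \gamma_P(\alpha_P)=\gamma_{Q'}(\alpha_{Q'})\leq\gamma_Q(\alpha_Q)=\gamma_G(\alpha_G). \]
Here the equalities are Theorem~\ref{th:centralizer}, and the inequality comes from Proposition~\ref{pr:local} by inducing from $Q'$ to $Q$.
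Every non-zero point of $V_P$ arises in this way. Every non-zero point of $V_G$ arises from a pair with $Q'=Q$.
So the two suprema agree.
\end{proof}

We do not know whether $\gn(kG)=\gn(kP)$ for every group $G$ with trivial nucleus.
By Proposition~\ref{pr:periodic} and Theorem~\ref{th:tame}, a counterexample would have to involve a module of complexity at least two,
and a Sylow $p$-subgroup which is not cyclic, dihedral, quaternion or semidihedral.

\end{document}
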